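\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ed}{\mathsf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
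\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PX}{\mathscr{P}(\mathcal{X})}
\newcommand{\PXs}{\mathscr{P}_*(\mathcal{X})}
\newcommand{\PXo}{\mathscr{P}_\circ(\mathcal{X})}
\newcommand{\EVI}{\mathrm{EVI}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Entropy gradient flows without reversibility]
{Gradient flows of the entropy for finite Markov chains without reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the law of every irreducible continuous time Markov chain on a finite set, reversible or not, is the gradient flow of the entropy in the sense of an evolution variational inequality. The metric is geodesic, it is bi-Lipschitz equivalent on the closed simplex to an explicit transport metric, and it is smooth and Riemannian at every positive density other than the equilibrium. This removes the reversibility assumption from a theorem of Maas (2011). The exceptional point is unavoidable: for a non-reversible chain it cannot be removed even by changing the differentiable structure. We also settle the endpoint of the range of parameters in the variational inequality. It is always attained by a Hilbertian metric inducing the usual topology, but in general by no locally Lipschitz one.
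\end{abstract}

\maketitle

\section{Introduction}

Jordan, Kinderlehrer and Otto \cite{JKO98} identified the heat equation on $\R^n$ as the steepest descent of the entropy in the $L^2$-Wasserstein space. A counterpart for finite Markov chains was found by Maas \cite{Ma11}; see also the independent works \cite{CHLZ12,Mi11}. To an irreducible and \emph{reversible} Markov kernel he associated a transport metric on the simplex of probability densities. This metric induces the usual topology, is Riemannian in the interior, and turns the heat flow into the gradient flow of the entropy. By results of Erbar and Maas \cite{EM12} and Mielke \cite{Mi13}, the last statement also holds in the strong form of an evolution variational inequality.

Dietert \cite{Di15} proved that a chain must be reversible if its heat flow is the gradient flow of the entropy for a $C^1$ Riemannian metric on the open simplex. His argument takes place at a single point, the equilibrium. We show that this point is the only obstruction. If the metric tensor is allowed to be discontinuous there, while staying bounded and uniformly positive, then the statements above extend to \emph{all} irreducible kernels.

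\subsection*{Notation}

Let $K$ be an irreducible Markov kernel on a finite set $\cX$ with at least two points, and let $\pi$ be its steady state. We write $\ip{\cdot,\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2(\pi)$, and $K^*$ for the adjoint of $K$. Densities with respect to $\pi$ evolve by the \emph{heat flow}
\[
 P_t:=e^{t\Delta}\;,\qquad \Delta:=K^*-I\;.
\]
The set of probability densities is $\PX$, the subset of strictly positive ones is $\PXs$, and $\PXo:=\PXs\setminus\{\one\}$. The tangent space of $\PXs$ is $T:=\{v\in\R^\cX:\ip{v,\one}=0\}$. The entropy is $\cH(\rho):=\sum_x\pi(x)\rho(x)\log\rho(x)$.

Let $E:=\{(x,y):x\neq y,\ K(x,y)>0\}$. An edge $\ed=(x,y)\in E$ is \emph{two-way} if $(y,x)\in E$, and \emph{one-way} otherwise. We put $c_\ed:=\pi(x)K(x,y)$ and $\nabla\psi(\ed):=\psi(x)-\psi(y)$.

\subsection*{A transport metric for directed graphs}

We use the logarithmic mean and a one-sided variant of it:
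\[
 \theta(s,t):=\int_0^1s^{1-p}t^p\dd p\;,\qquad
 \vartheta(s,t):=\frac{2s\,\theta(s,t)}{s+\theta(s,t)}\;.
\]
Set $\theta_\ed:=\theta$ on two-way edges and $\theta_\ed:=\vartheta$ on one-way edges. For $\rho\in\PXs$ and $\ed=(x,y)$, write $\rho(\ed):=\theta_\ed(\rho(x),\rho(y))$ and
\begin{equation}\label{eq:action}
 \cA_\rho(\phi,\psi):=\frac12\sum_{\ed\in E}c_\ed\,\rho(\ed)\,\nabla\phi(\ed)\nabla\psi(\ed)\;.
\end{equation}
For any bilinear form we abbreviate $\cA_\rho(\psi,\psi)$ to $\cA_\rho(\psi)$. Each $v\in T$ has a \emph{potential} $\psi$, unique up to a constant, defined by the continuity equation $\ip{v,\cdot}=\cA_\rho(\psi,\cdot)$. The formula $\bar g_\rho(v):=\cA_\rho(\psi)$ defines a smooth Riemannian metric $\bar g$ on $\PXs$.

\begin{definition*}
For $\rho_0,\rho_1\in\PXs$ let
\[
 \cW(\rho_0,\rho_1)^2:=\inf\int_0^1\cA_{\rho_t}(\psi_t)\dd t\;,
\]
where $(\rho_t)$ ranges over the Lipschitz curves in $\PXs$ from $\rho_0$ to $\rho_1$, and $\psi_t$ is the potential of $\dot\rho_t$. We extend $\cW$ to $\PX$ by continuity (Lemma~\ref{lem:distance}).
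\end{definition*}

For reversible $K$ this is the metric of \cite{Ma11} associated with the logarithmic mean. A modification on one-way edges is necessary; see Remark~\ref{rem:one-way}.

\subsection*{The gradient flow of the entropy}

Let $\cM$ be a metric on $\PX$ that induces the usual topology, and let $\lambda\in\R$. We say that $\cM$ satisfies $\EVI_\lambda$ if
\begin{equation}\label{eq:EVI}
 \frac12\frac{\rd^+}{\rd t}\cM(P_t\rho,\sigma)^2+\frac\lambda2\cM(P_t\rho,\sigma)^2
 \leq\cH(\sigma)-\cH(P_t\rho)
\end{equation}
for all $\rho,\sigma\in\PX$ and $t\geq0$, where $\rd^+/\rd t$ is the upper right derivative. This is the strongest of the standard notions of gradient flow in a metric space \cite{AGS08,MS20}. For $\rho\in\PXs$ set
\[
 \cI(\rho):=-\ddt\Big|_{t=0}\cH(P_t\rho)\;,\qquad
 \cJ(\rho):=\frac{\rd^2}{\rd t^2}\Big|_{t=0}\cH(P_t\rho)\;,
\]
and let
\[
 \kappa=\kappa(K):=\inf_{\rho\in\PXo}\frac{\cJ(\rho)}{2\cI(\rho)}\;.
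\]
Up to the factor $2$, this is the constant of convex entropy decay studied in \cite{CDP09}, following Bakry and \'Emery. It is a real number for every $K$ (Lemma~\ref{lem:dissipation}). Our main result is the following.

\begin{theorem}[Gradient flow without reversibility]\label{thm:main}
Let $K$ be irreducible and let $\lambda<\kappa(K)$. There is a family $g=(g_\rho)_{\rho\in\PXs}$ of inner products on $T$, smooth on $\PXo$, with the following properties.
\begin{enumerate}
\item For some $C<\infty$ we have $C^{-1}\bar g\leq g\leq C\bar g$ on all of $\PXs$. The distance induced by $g$ extends to a geodesic metric $\cM$ on $\PX$, which induces the usual topology and is bi-Lipschitz equivalent to $\cW$.
\item For every $\rho\in\PX$, the curve $\rho_t=P_t\rho$ solves
\[
 \dot\rho_t=-\grad_g\cH(\rho_t)\qquad\text{for all }t>0\;.
\]
\item $\cM$ satisfies $\EVI_\lambda$, and $\cH$ is $\lambda$-convex along every constant speed geodesic of $(\PX,\cM)$.
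\end{enumerate}
\end{theorem}

For instance, one can take $\lambda>0$ for every irreducible random walk on a finite abelian group, such as the totally asymmetric walk on a cycle (Example~\ref{ex:abelian}).

\begin{remark*}[Earlier work]
B\'arta, Chill and Fa\v{s}angov\'a \cite{BCF12} showed that a differential equation with a strict Lyapunov function is a gradient system away from its equilibria. This gives (2) on $\PXo$ for some tensor. The content of Theorem~\ref{thm:main} is that (1) and (3) can be achieved as well, through the equilibrium and up to the boundary. Brooks and Maas \cite{BM24} characterised the existence of tensors that are regular at the equilibria; in our setting their condition is reversibility. Forkert \cite{Fo20} proposed a different variational structure for non-reversible chains, which involves path-dependent energies.
\end{remark*}

The construction is a deformation of the metric of \cite{Ma11}. For a reversible kernel $K_0$, let $\Ric(K_0)$ be the largest $\lambda$ such that $\Hess\cH\geq\lambda\bar g$ on $\PXs$. By \cite[Section 4]{EM12}, this is the Ricci curvature bound introduced in \cite{Ma11}.

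\begin{proposition}[Reversible limit]\label{prop:limit}
Let $K_0$ be irreducible and reversible, with transport metric $\cW_0$, and let $\lambda<\Ric(K_0)$. Let $K_1$ be a Markov kernel with the same steady state and the same edges, and put $K_\eps:=(1-\eps)K_0+\eps K_1$. For all small $\eps>0$ we have $\lambda<\kappa(K_\eps)$, and Theorem~\ref{thm:main} holds for $K_\eps$ with a metric $\cM_\eps$ satisfying
\[
 (1-C\eps)\,\cW_0\leq\cM_\eps\leq(1+C\eps)\,\cW_0\;,
\]
where $C$ does not depend on $\eps$.
\end{proposition}

\subsection*{Sharpness}

Theorem~\ref{thm:main} leaves out the point $\one$ and the value $\lambda=\kappa$. Dietert's theorem shows that $g$ cannot be $C^1$ at $\one$ in linear coordinates unless $K$ is reversible. This could be a defect of the coordinates: for example, a logarithmic spiral map turns the planar flow $\dot z=-(1+i)z$ into a smooth gradient flow without changing $|z|^2$. Our second result rules out any such change of chart.

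\begin{theorem}[The singularity is intrinsic]\label{thm:singular}
Let $Y$ be a $C^\infty$ Riemannian manifold and let $F\in C^\infty(Y)$. Suppose that $\Psi$ is a homeomorphism from an open neighbourhood of $\one$ in $\PXs$ onto $Y$ such that $F\circ\Psi=\cH$, and such that $y_t=\Psi(P_t\rho)$, $t\geq0$, solves $\dot y=-\grad F(y)$ for all $\rho$ close to $\one$. Then $K$ is reversible.
\end{theorem}

The third result deals with the parameter.

\begin{theorem}[The endpoint]\label{thm:endpoint}
Let $K$ be irreducible.
\begin{enumerate}
\item There is a topological embedding $\Phi$ of $\PX$ into a Hilbert space $\HH$ such that the metric $\|\Phi(\rho)-\Phi(\sigma)\|_\HH$ satisfies $\EVI_\kappa$.
\item If $\lambda>\kappa$, then no metric satisfies $\EVI_\lambda$.
\item If $\kappa\leq0$, then no metric satisfying $\EVI_\kappa$ is locally Lipschitz on $\PXs$ with respect to $\|\cdot\|$.
\end{enumerate}
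\end{theorem}

Thus a metric satisfying $\EVI_\lambda$ exists if and only if $\lambda\leq\kappa$. Since there are kernels with $\kappa<0$ (Example~\ref{ex:negative}), Theorem~\ref{thm:main} does not extend to $\lambda=\kappa$. Part (2) also follows from the general theory in \cite{MS20}; we obtain it on the way to (3). We do not decide whether $\EVI_\kappa$ can always be realised by a \emph{geodesic} metric inducing the usual topology.

\subsection*{Structure of the paper}

Section~\ref{sec:dissipation} collects estimates for $\cI$ and $\cJ$. Section~\ref{sec:transport} contains the estimates for $\cW$ near the boundary, on which the construction rests. Theorem~\ref{thm:main} and Proposition~\ref{prop:limit} are proved in Section~\ref{sec:flow}, Theorem~\ref{thm:singular} in Section~\ref{sec:singular}, and Theorem~\ref{thm:endpoint} in Section~\ref{sec:endpoint}.

\section{Dissipation of the entropy}\label{sec:dissipation}

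Positive constants $c,C$ may change from line to line. They may depend on $K$ and $\lambda$, but not on the density or the tangent vector. We write $a\asymp b$ for $cb\leq a\leq Cb$. Unless stated otherwise, $\rho_t:=P_t\rho$ and $v_t:=P_tv$.

Put $V(\rho):=-\Delta\rho$, so that $\cI=\rd\cH(V)$ and $\cJ=\rd\cI(V)$. Let $\ell(s,t):=s\log(s/t)-s+t$. Using the stationarity of $\pi$, we find
\begin{align}
 \cI(\rho)&=-\ip{\Delta\rho,\log\rho}=\sum_{\ed=(x,y)\in E}c_\ed\,\ell(\rho(x),\rho(y))\;,\label{eq:I}\\
 \rd\cI_\rho(v)&=-\ip{\Delta\rho/\rho+\Delta^*\log\rho,\,v}\;,\label{eq:dI}\\
 \cJ(\rho)&=\ip{\Delta\rho,\Delta\rho/\rho}+\ip{\Delta^2\rho,\log\rho}\;.\label{eq:J}
\end{align}
Given $\lambda\in\R$, we define
\[
 \cG:=\cI-2\lambda\cH\;,\qquad m:=\rd\cG(V)=\cJ-2\lambda\cI\;.
\]
Then
\begin{equation}\label{eq:derivatives}
 \ddt\big[e^{2\lambda t}\cH(\rho_t)\big]=-e^{2\lambda t}\cG(\rho_t)\;,\qquad
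 \ddt\big[e^{2\lambda t}\cI(\rho_t)\big]=-e^{2\lambda t}m(\rho_t)\;.
\end{equation}
Differentiating the first identity with respect to $\rho$ gives
\begin{equation}\label{eq:dH}
 \ddt\big[e^{2\lambda t}\,\rd\cH_{\rho_t}(v_t)\big]=-e^{2\lambda t}\,\rd\cG_{\rho_t}(v_t)\;.
\end{equation}

The behaviour near the boundary will be measured by
\[
 r:=\rho+K^*\rho\;,\quad q:=r/\rho\;,\quad S:=\ip{\rho,q^2}\;,\quad N:=\|\rho-\one\|^2S\;.
\]
Since $\ip{\rho,q}=2$, we have $S\geq4$. We shall often use that
\begin{equation}\label{eq:r}
 \rho\leq r\leq C\;,\qquad \rho(x)\leq Cr(y)\quad\text{for }(x,y)\in E\;.
\end{equation}

\begin{lemma}\label{lem:dissipation}
The following assertions hold on $\PXs$.
\begin{enumerate}
\item $\|\log\rho\|_\infty+\cI+|\cJ-S|\leq C\log S$.
\item $\cI$ is convex, and $c\|\rho-\one\|^2\leq\cI\leq CN$.
\item $S$, $\cI$, $m$ and $\cJ/\cI$ tend to $+\infty$ at the boundary of $\PX$.
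\item $\kappa\in\R$. If $\lambda<\kappa$, then $N\leq Cm$.
\item There is $\gamma>0$ with $\gamma\geq\kappa$ such that $\|P_tv\|\leq Ce^{-\gamma t}\|v\|$ for all $v\in T$ and $t\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $(x,y)\in E$, \eqref{eq:r} gives $\rho(x)^2/\rho(y)\leq Cr(y)^2/\rho(y)\leq CS$, that is,
\[
 -\log\rho(y)\leq-2\log\rho(x)+\log(CS)\;.
\]
Iterating along directed paths from a point where $\rho\geq1$ bounds $\|\log\rho\|_\infty$. The other bounds follow from \eqref{eq:I} and \eqref{eq:J}, since $\ip{\Delta\rho,\Delta\rho/\rho}=\ip{\rho,(q-2)^2}=S-4$.

(2) The function $\ell$ is convex and $\ell(s,t)\geq(\sqrt s-\sqrt t)^2$. This yields convexity and, by irreducibility, the lower bound. The upper bound follows from Taylor's formula near $\one$, and from (1) elsewhere.

(3) For a density on the boundary, some edge leads from its support to the complement of its support. Hence $\cI\to\infty$ by \eqref{eq:I}. The rest follows from (1).

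(4) On compact subsets of $\PXs$ we have $|\cJ|=O(\|\rho-\one\|^2)$, so $\kappa$ is finite by (2) and (3). If $\lambda<\kappa$, then $m\geq2(\kappa-\lambda)\cI\geq c\|\rho-\one\|^2$. Moreover, $m\geq S/2$ whenever $S$ is large, by (1).

(5) By irreducibility the bound holds for some $\gamma>0$. It also holds with $\kappa$ in place of $\gamma$, because for $\|v\|_\infty\leq\frac12$,
\[
 c\|P_tv\|^2\leq\cI(\one+P_tv)\leq e^{-2\kappa t}\cI(\one+v)\leq Ce^{-2\kappa t}\|v\|^2\;.
\]
Take the larger of the two exponents.
\end{proof}

Both signs of $\kappa$ occur among non-reversible chains.

\begin{example}[Abelian groups]\label{ex:abelian}
Let $K(x,y)=\nu(y-x)$ be irreducible on a finite abelian group, and put $\rho^a:=\rho(\cdot-a)$. Since $\cI$ is translation invariant,
\begin{align*}
 \cJ(\rho)&=\sum_a\nu(a)\big[\cI(\rho^a)-\cI(\rho)-\rd\cI_\rho(\rho^a-\rho)\big]\\
 &=\sum_a\nu(a)\sum_{\ed=(x,y)\in E}c_\ed\,\ell\Big(\rho^a(x),\frac{\rho^a(y)\rho(x)}{\rho(y)}\Big)\;.
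\end{align*}
This is positive unless $\rho^a=\rho$ whenever $\nu(a)>0$, that is, unless $\rho=\one$. As $\Delta$ is normal, the quadratic part of $\cJ(\one+v)$ is $\frac12\|(\Delta+\Delta^*)v\|^2$, which is positive definite on $T$. Lemma~\ref{lem:dissipation}(3) now gives $\kappa>0$.
\end{example}

\begin{example}[A cycle with a slow edge]\label{ex:negative}
On $\{1,2,3\}$ let $K(1,2)=K(2,3)=1$ and $K(3,1)=1-K(3,3)=\eps$. Then $\pi$ is proportional to $(\eps,\eps,1)$. In terms of $\mu_i=\rho(i)\pi(i)$,
\[
 \cH=\sum_i\mu_i\log\mu_i+(\mu_1+\mu_2)\log(1/\eps)+\log(1+2\eps)\;.
\]
Along the flow, $\ddot\mu_1+\ddot\mu_2=\mu_2-\mu_1+O(\eps)$. For a fixed positive $\mu$ with $\mu_1>\mu_2$, we get $\cJ=(\mu_2-\mu_1)\log(1/\eps)+O(1)$. Thus $\kappa<0$ for small $\eps$. A reversible example of non-convex entropy decay is given in \cite{CDP09}.
\end{example}

\section{The transport metric}\label{sec:transport}

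In this section we allow the coefficients $c_\ed$ in \eqref{eq:action} to be replaced by arbitrary fixed weights $w_\ed>0$, on which the constants may depend. This freedom is needed only for Proposition~\ref{prop:limit}. By a \emph{form} we mean a family of symmetric bilinear forms on $T$, indexed by $\PXs$ or $\PXo$.

\subsection*{Basic properties}

The functions $\theta$ and $\vartheta$ are smooth, increasing, concave and $1$-homogeneous on $(0,\infty)^2$, and both are at least $\min\{s,t\}$. For $\vartheta$ this follows from the corresponding properties of $\theta$, since $\vartheta$ is the harmonic mean of $s$ and $\theta$. For the same reason $\min\{s,\theta\}\leq\vartheta$, and
\begin{equation}\label{eq:means}
 \vartheta(s,t)\leq2\min\{s,\theta(s,t)\}\;,\qquad\theta(s,t)\leq\vartheta(s,t)+\vartheta(t,s)\;.
\end{equation}

\begin{lemma}\label{lem:means}
Let $\Theta\in\{\theta,\vartheta\}$, $s,t>0$ and $z:=s/t$. At the point $(s,t)$ we have:
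\begin{enumerate}
\item $s/\Theta\leq1+|\log z|$;
\item $\Theta^2\leq4t(s+t)\,\partial_2\Theta$;
\item $\partial_2\Theta\leq2\max\{1,z\}$, and $\partial_2\Theta\leq2z/\log^2z$ if $z>1$;
\item $\vartheta^2/(2s^2)\leq\partial_1\vartheta\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $\Theta=\theta$. We have $s/\theta\leq1$ if $z\leq1$, and $s/\theta=\log z+\frac{\log z}{z-1}$ if $z>1$. This gives (1). From $1/\theta=\int_0^\infty\frac{\rd a}{(s+a)(t+a)}$ we obtain
\[
 \frac{\partial_2\theta}{\theta^2}\geq\frac1{s+t}\int_0^t\frac{\rd a}{(t+a)^2}=\frac1{2t(s+t)}\;.
\]
Furthermore $\partial_2\theta=\int_0^1pz^{1-p}\dd p$. Hence (2) and (3) hold for $\theta$ with half the stated constants.

The identity $2/\vartheta=1/s+1/\theta$ gives (1) for $\vartheta$ and the lower bound in (4). It also gives $\partial_2\vartheta/\vartheta^2=\partial_2\theta/(2\theta^2)$, which together with $\vartheta\leq2\theta$ yields (2) and (3). Finally, $\partial_1\vartheta\leq\vartheta/s\leq2$ by Euler's identity.
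\end{proof}

Since $\min\rho\leq\rho(\ed)\leq C$, the formula
\begin{equation}\label{eq:dual}
 \bar g_\rho(v)=\max_\phi\big\{2\ip{v,\phi}-\cA_\rho(\phi)\big\}
\end{equation}
shows that
\begin{equation}\label{eq:rough}
 c\|v\|^2\leq\bar g_\rho(v)\leq C\|v\|^2/\min\rho\;.
\end{equation}

\begin{lemma}[Topology and geodesics]\label{lem:distance}
Let $g\asymp\bar g$ be a Borel form on $\PXs$, and let $d(\rho,\sigma)$ be the infimum of the $g$-lengths of Lipschitz curves in $\PXs$ from $\rho$ to $\sigma$. Then $d$ extends continuously to a geodesic metric on $\PX$, and
\[
 c\|\rho-\sigma\|\leq d(\rho,\sigma)\leq C\|\rho-\sigma\|^{1/2}\;.
\]
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{eq:rough}. For $0<\eps\leq1$, the same estimate shows that the polygon through $\rho$, $(1-\eps)\rho+\eps$, $(1-\eps)\sigma+\eps$ and $\sigma$ has length at most $C\sqrt\eps+C\|\rho-\sigma\|/\sqrt\eps$. Take $\eps=\min\{1,\|\rho-\sigma\|\}$ to get the upper bound. Hence the completion of $(\PXs,d)$ is the compact space $\PX$. It has approximate midpoints by the definition of $d$, so it is geodesic.
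\end{proof}

\subsection*{A gradient estimate}

The Lie derivative of a form $g$ along the heat flow is
\[
 (\cL g)_\rho(v):=\ddt\Big|_{t=0}g_{P_t\rho}(P_tv)\;.
\]
For $\ed=(x,y)\in E$ put
\[
 D_\ed:=\partial_1\theta_\ed(\rho(x),\rho(y))\,r(x)+\partial_2\theta_\ed(\rho(x),\rho(y))\,r(y)\;,
\]
and, for $v\in T$ with potential $\psi$,
\[
 b_\rho(v):=\frac12\sum_{\ed\in E}w_\ed D_\ed\,\nabla\psi(\ed)^2\;.
\]
A concave $1$-homogeneous function lies below its tangent planes, and these pass through the origin (compare \cite[Lemma 2.2]{EM12}). Therefore
\begin{equation}\label{eq:D}
 D_\ed\geq\theta_\ed(r(x),r(y))\geq\rho(\ed)\;,
\end{equation}
and in particular $b\geq\bar g$. The next lemma implies that $P_t$ is $e^{Ct}$-Lipschitz for $\cW$. For reversible chains this consequence is equivalent to Mielke's lower curvature bound \cite{Mi13}.

\begin{lemma}\label{lem:gradient}
We have $-Cb\leq\cL\bar g\leq C\bar g-\frac12b$ on $\PXs$.
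\end{lemma}

\begin{proof}
Since $\Delta\rho=r-2\rho$, Euler's identity shows that the derivative of $\rho(\ed)$ along the flow is $D_\ed-2\rho(\ed)$. Differentiating \eqref{eq:dual} at its maximiser $\psi$, and using $\ip{\Delta v,\psi}=\cA_\rho(\psi,\Delta^*\psi)$, we obtain
\[
 (\cL\bar g)_\rho(v)=2\cA_\rho(\psi,\Delta^*\psi)+2\bar g_\rho(v)-b_\rho(v)\;.
\]
By the inequalities of Cauchy--Schwarz and Young, it suffices to prove that $\cA_\rho(\Delta^*\psi)\leq Cb_\rho(v)$.

For $\ed=(x,y)$, the number $\nabla\Delta^*\psi(\ed)$ is a fixed linear combination of the $\nabla\psi(\ed')$, where $\ed'=(a,z)\in E$ and $a\in\{x,y\}$. It is thus enough to show that $\rho(\ed)\leq CD_{\ed'}$ for these edges. We claim that
\[
 \vartheta(\rho(x),\rho(y))\leq C\vartheta(r(a),r(z))\leq2CD_{\ed'}\;.
\]
The second inequality follows from \eqref{eq:means} and \eqref{eq:D}. If $a=x$, the first holds because $\vartheta(\rho(x),\rho(y))\leq2\rho(x)\leq C\min\{r(x),r(z)\}$. If $a=y$, it holds because $\rho(x)\leq Cr(y)$ and $\rho(y)\leq Cr(z)$.

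This settles the case where $\ed$ is one-way. If $\ed$ is two-way, we apply the claim to both $(x,y)$ and $(y,x)$ and use \eqref{eq:means}.
\end{proof}

For a continuous form $B$ we write, whenever the integral converges,
\[
 (\cR B)_\rho(v):=\int_0^\infty e^{2\lambda t}B_{\rho_t}(v_t)\dd t\;.
\]

\begin{corollary}\label{cor:resolvent}
If $\lambda<\kappa$, then $\cR(-\cL\bar g-2\lambda\bar g)=\bar g$ and $\cR b\asymp\bar g$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:gradient} gives $\ddt[e^{-Ct}\bar g_{\rho_t}(v_t)]\leq-\frac12e^{-Ct}b_{\rho_t}(v_t)$. Hence $\int_0^1b_{\rho_t}(v_t)\dd t\leq C\bar g_\rho(v)$. For $t\geq1$ we have $\rho_t\geq c$, since all entries of $P_1$ are positive. By Lemma~\ref{lem:dissipation}(5) and \eqref{eq:rough}, it follows that
\[
 \bar g_{\rho_t}(v_t)\leq b_{\rho_t}(v_t)\leq C\|v_t\|^2\leq Ce^{-2\gamma t}\bar g_\rho(v)\qquad(t\geq1)\;.
\]
As $\lambda<\gamma$, this proves $\cR b\leq C\bar g$ and $e^{2\lambda t}\bar g_{\rho_t}(v_t)\to0$. The stated identity now follows from the fundamental theorem of calculus. Since $-\cL\bar g-2\lambda\bar g\leq Cb$, it implies $\bar g\leq C\cR b$.
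\end{proof}

\subsection*{A sector condition}

The following estimates take the place of reversibility. For $\lambda<\kappa$ they say that the angle between $V$ and the $b$-gradient of $\cG$ is acute, uniformly on $\PXo$.

\begin{lemma}\label{lem:sector}
Let $\lambda\in\R$. For all $\rho\in\PXs$ and $v\in T$,
\[
 b_\rho(V)\leq CN\;,\qquad\rd\cG_\rho(v)^2\leq CN\,b_\rho(v)\;.
\]
\end{lemma}

\begin{proof}
Both bounds are clear for $\|\rho-\one\|_\infty\leq\frac12$, since $V$ and $\rd\cG$ vanish at $\one$. It remains to prove them with $S$ in place of $N$.

\emph{Step 1: the potential of $V$.} We have $\ip{V,\phi}=\sum_{\ed=(x,y)}c_\ed\rho(x)\nabla\phi(\ed)$. Hence the potential $\psi$ of $V$ satisfies, for all $\phi$,
\[
 \sum_{\ed\in E}w_\ed\rho(\ed)\big(\nabla\psi(\ed)-\Xi_\ed\big)\nabla\phi(\ed)=0\;,
 \qquad\Xi_\ed:=\frac{2c_\ed\rho(x)}{w_\ed\rho(\ed)}\;.
\]
Suppose that two consecutive values in the range of $\psi$ differ by more than $\max_\ed\Xi_\ed$. Let $\phi$ be the indicator of the set where $\psi$ lies above this gap. Then every edge with $\nabla\phi(\ed)\neq0$ contributes a positive term, and there is such an edge, a contradiction. By Lemmas~\ref{lem:means}(1) and~\ref{lem:dissipation}(1), we conclude that
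\[
 \|\nabla\psi\|_\infty\leq|\cX|\max_\ed\Xi_\ed\leq C\log S\;.
\]

\emph{Step 2: the first bound.} It now suffices to show that $D_\ed\leq CS/\log^2S$. Let $\ed=(x,y)$ and $z=\rho(x)/\rho(y)$. By \eqref{eq:r}, $z\,r(y)\leq C\rho(y)q(y)^2\leq CS$. Lemma~\ref{lem:means}(3) therefore bounds the second summand of $D_\ed$ by $C\sqrt S$ if $z\leq\sqrt S$, and by $CS/\log^2S$ otherwise. If $\ed$ is one-way, the first summand is bounded by Lemma~\ref{lem:means}(4). If $\ed$ is two-way, it equals the second summand for the reversed edge.

\emph{Step 3: the second bound.} By \eqref{eq:dI}, $\rd\cG_\rho(v)=\ip{f,v}$ with
\[
 f=-q-\Delta^*\log\rho-2\lambda\log\rho\;.
\]
If $\psi$ is the potential of $v$, then $\ip{f,v}=\cA_\rho(\psi,f)$. By Cauchy--Schwarz and Lemma~\ref{lem:dissipation}(1),
\[
 \rd\cG_\rho(v)^2\leq Cb_\rho(v)\sum_{\ed=(x,y)\in E}\frac{\rho(\ed)^2}{D_\ed}\big(q(x)^2+q(y)^2+\log^2S\big)\;.
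\]
The logarithmic terms are at most $CS$, since $\rho(\ed)^2/D_\ed\leq\rho(\ed)\leq C$. Lemma~\ref{lem:means}(2) and \eqref{eq:r} give
\[
 \frac{\rho(\ed)^2}{D_\ed}\,q(y)^2\leq4\,\frac{\rho(x)+\rho(y)}{r(y)}\,\rho(y)q(y)^2\leq CS\;.
\]
For a two-way edge, the term with $q(x)$ is handled by reversing the edge. For a one-way edge, Lemma~\ref{lem:means}(4) bounds it by $2\rho(x)^2q(x)^2/r(x)=2r(x)\leq C$.
\end{proof}

\begin{remark}[One-way edges]\label{rem:one-way}
Suppose that there is a one-way edge $(x,y)$. Then Theorem~\ref{thm:main} fails if $\bar g$ is replaced by the tensor of \cite{Ma11} for the reversible kernel $\frac12(K+K^*)$. Indeed, comparing the dual norms of $\rd\cH$ would give
\[
 \cI(\rho)\asymp\sum_\ed c_\ed\nabla\rho(\ed)\nabla\log\rho(\ed)\;.
\]
Let $\rho$ be proportional to $1$ at $y$, to $e^{-1/\eps}$ at $x$, and to $\eps$ elsewhere. As $\eps\to0$, the left-hand side is $O(\log(1/\eps))$ by \eqref{eq:I}, whereas the right-hand side is at least $c/\eps$.
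\end{remark}

\section{Gradient flows of the entropy}\label{sec:flow}

Fix $\lambda<\kappa$. Then $m>0$ on $\PXo$, so $\cG$ is a strict Lyapunov function. We first make $V$ the gradient of $\cG$, by splitting the tangent space as in \cite{BCF12}. Integrating the resulting tensor along the flow will make $V$ the gradient of $\cH$. Such integrals are familiar from converse theorems for contraction metrics \cite{Gi15}.

\subsection*{Construction of the tensor}

Let $b'\asymp b$ be a continuous form; for Theorem~\ref{thm:main} one may take $b'=b$. On $\PXo$ define
\begin{equation}\label{eq:B}
 B(v):=\frac{\rd\cG(v)^2}{m}+b'\Big(v-\frac{\rd\cG(v)}m\,V\Big)\;,\qquad\hat g:=\cR B\;.
\end{equation}
Note that $P_t$ maps $\PXo$ into itself, because it is injective.

\begin{proposition}\label{prop:tensor}
The form $\hat g$ is continuous on $\PXo$, and
\[
 B\asymp b\;,\qquad\hat g\asymp\bar g\;,\qquad\hat g(V,\cdot)=\rd\cH\;,\qquad\cL\hat g+2\lambda\hat g=-B\;.
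\]
\end{proposition}

\begin{proof}
Write $a=\rd\cG(v)/m$. Lemmas~\ref{lem:sector} and~\ref{lem:dissipation}(4) give
\[
 b(aV)\leq Cma^2\;,\qquad ma^2\leq Cb(v)\;.
\]
These bounds imply $B(v)\leq Cb(v)$, and also $b(v)\leq2b(v-aV)+2b(aV)\leq CB(v)$. Thus $B\asymp b$, and $\hat g\asymp\bar g$ by Corollary~\ref{cor:resolvent}.

Since $\min\rho_t\geq\min\rho$, the integrand defining $\hat g_\rho(v)$ is $O(e^{2(\lambda-\gamma)t})$, locally uniformly in $(\rho,v)$. Hence $\hat g$ is continuous. Differentiating
\[
 e^{2\lambda t}\hat g_{\rho_t}(v_t)=\int_t^\infty e^{2\lambda s}B_{\rho_s}(v_s)\dd s
\]
at $t=0$ gives the last identity.

Finally, $\rd\cG(V)=m$ implies $B(V,\cdot)=\rd\cG$. Since $P_tV(\rho)=V(\rho_t)$, we obtain from \eqref{eq:dH} that
\[
 \hat g_\rho(V,v)=\int_0^\infty e^{2\lambda t}\,\rd\cG_{\rho_t}(v_t)\dd t=\rd\cH_\rho(v)\;.
\]
There is no term at infinity, because $\rd\cH_{\rho_t}(v_t)=\ip{\log\rho_t,v_t}=O(e^{-2\gamma t})$.
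\end{proof}

As $B$ may be singular at $\one$, we cannot differentiate under the integral to show that $\hat g$ is smooth. We use instead the smoothing method for Lyapunov functions from \cite{Wi69}.

\begin{lemma}[Smoothing]\label{lem:smoothing}
For each $\delta\in(0,1)$ there is a smooth form $g$ on $\PXo$ with
\[
 (1-\delta)\hat g\leq g\leq(1+\delta)\hat g\;,\qquad g(V,\cdot)=\rd\cH\;,\qquad\cL g+2\lambda g\leq0\;.
\]
\end{lemma}

\begin{proof}
Put $h:=\hat g-\cI^{-1}\rd\cH\otimes\rd\cH$. Then $h$ and $\cL h$ are continuous, and $h(V,\cdot)=0$. Since $V$ has no zeros in $\PXo$, this set has a locally finite cover by charts $U_1,U_2,\ldots$ in which $-V=\partial_1$. Take a smooth partition of unity $(\chi_i)$ with $\chi_i$ compactly supported in $U_i$.

In the chart $U_i$, the operator $\cL$ acts on the coefficients of a form as $\partial_1$, and the condition $h(V,\cdot)=0$ says that the first row of coefficients vanishes. Mollify the coefficients of $\chi_ih$. This gives a smooth form $h_i$, compactly supported in $U_i$, with $h_i(V,\cdot)=0$. Since $\hat g$ and $B$ are continuous and positive definite, a sufficiently fine mollification ensures that, for all $v$,
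\[
 |(h_i-\chi_ih)(v)|\leq2^{-i}\delta\,\hat g(v)\;,\qquad
 |(\cL+2\lambda)(h_i-\chi_ih)(v)|\leq2^{-i}B(v)\;.
\]
The form $g:=\cI^{-1}\rd\cH\otimes\rd\cH+\sum_ih_i$ has the required properties.
\end{proof}

\subsection*{The variational inequality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $g$ from Lemma~\ref{lem:smoothing}, and set $g_\one:=\bar g_\one$. Part (1) follows from Proposition~\ref{prop:tensor} and Lemma~\ref{lem:distance}. Part (2) is the identity $g(V,\cdot)=\rd\cH$, which holds trivially at $\one$.

For (3) we follow the Eulerian method of \cite{OW05,DS08}. Let $\rho,\sigma\in\PXs$ and $t>0$. Let $(\sigma_s)_{s\in[0,1]}$ be a Lipschitz curve in $\PXs$ from $\sigma$ to $\rho$, of $g$-length $L$. As $g$ is comparable to $\|\cdot\|^2$ on compact subsets of $\PXs$, we may assume that the curve has constant $g$-speed. Put $\xi_s:=P_{st}\sigma_s$, so that
\[
 \dot\xi_s+tV(\xi_s)=P_{st}\dot\sigma_s\;.
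\]
If $\sigma_s\neq\one$, then Lemma~\ref{lem:smoothing} yields
\[
 g_{\xi_s}(\dot\xi_s)+2t\,\rd\cH_{\xi_s}(\dot\xi_s)\leq g_{\xi_s}(P_{st}\dot\sigma_s)\leq e^{-2\lambda st}g_{\sigma_s}(\dot\sigma_s)\;.
\]
For almost every $s$ with $\sigma_s=\one$ we have $\dot\sigma_s=\dot\xi_s=0$, so the inequality holds there too. Integrating in $s$ and letting $L\downarrow\cM(\rho,\sigma)$, we arrive at
\[
 \cM(P_t\rho,\sigma)^2+2t\big(\cH(P_t\rho)-\cH(\sigma)\big)\leq\cM(\rho,\sigma)^2\int_0^1e^{-2\lambda st}\dd s\;.
\]
By continuity this extends to $\rho,\sigma\in\PX$. The integral equals $1-\lambda t+O(t^2)$, which gives \eqref{eq:EVI} at $t=0$. The semigroup property gives it for all $t$.

Convexity follows as in \cite{DS08}. Let $(\sigma_s)$ now be a constant speed geodesic, and fix $s$. The function
\[
 t\mapsto(1-s)\cM(P_t\sigma_s,\sigma_0)^2+s\,\cM(P_t\sigma_s,\sigma_1)^2
\]
is at least $s(1-s)\cM(\sigma_0,\sigma_1)^2$, with equality at $t=0$. Its upper right derivative at $0$ is thus nonnegative, and \eqref{eq:EVI} gives
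\[
 \cH(\sigma_s)\leq(1-s)\cH(\sigma_0)+s\cH(\sigma_1)-\frac\lambda2s(1-s)\cM(\sigma_0,\sigma_1)^2\;.\qedhere
\]
\end{proof}

\subsection*{The reversible limit}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
For every $\eps$ we use the weights $w_{(x,y)}=\pi(x)K_0(x,y)$, so that $\bar g$ is the tensor of $\cW_0$. Other objects attached to $K_\eps$ carry the index $\eps$. Because the edges agree, $r_\eps\asymp r_0$, and hence $b_\eps\asymp b_0$ and $N_\eps\asymp N_0$, uniformly in $\eps$. Put
\[
 b'_\eps:=-\cL_\eps\bar g-2\lambda\bar g\;.
\]
Then $b'_\eps$, $V_\eps$, $\cI_\eps$ and $\cG_\eps$ are affine in $\eps$.

By \cite[Theorem 1.2]{Ma11} we have $\bar g(V_0,\cdot)=\rd\cH$, so that $\cL_0\bar g=-2\Hess\cH$. Consequently $b'_0\geq2(\Ric(K_0)-\lambda)\bar g$. Lemma~\ref{lem:gradient} gives $\frac12b_0-C\bar g\leq b'_0\leq Cb_0$, and therefore $b'_0\asymp b_0$. The same lemma for $K_1$ shows that $b'_\eps=(1+O(\eps))b'_0$. Here and below, errors are uniform in $\rho$ and $v$.

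By \eqref{eq:dH} we also have $b'_0(V_0,\cdot)=\rd\cG_0$. Hence $m_0=b'_0(V_0)\geq c\,\cI_0$. Thus $\lambda<\kappa(K_0)$ and $N_0\leq Cm_0$.

Fix $\rho\in\PXo$ and endow $T$ with the inner product $b'_0$. Then $V_0/\sqrt{m_0}$ is a unit vector, and $\rd\cG_0/\sqrt{m_0}$ is its dual covector. By Lemma~\ref{lem:sector} for $K_0$ and $K_1$, the vector $V_\eps/\sqrt{m_0}$ and the covector $\rd\cG_\eps/\sqrt{m_0}$ differ from these by $O(\eps)$. For small $\eps$ it follows that
\[
 m_\eps=(1+O(\eps))m_0\geq cN_0\geq c\,\cI_\eps\;,
\]
so that $\lambda<\kappa(K_\eps)$. It also follows that the form $B_\eps$, defined by \eqref{eq:B} with $b'=b'_\eps$, differs from $B_0$ by $O(\eps)$. By Pythagoras' theorem, $B_0=b'_0$. Thus $B_\eps=(1+O(\eps))b'_\eps$, and Corollary~\ref{cor:resolvent} gives
\[
 \hat g_\eps=\cR_\eps B_\eps=(1+O(\eps))\,\cR_\eps b'_\eps=(1+O(\eps))\,\bar g\;.
\]
It remains to apply Lemma~\ref{lem:smoothing} with $\delta=\eps$.
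\end{proof}

\section{The singularity at the equilibrium}\label{sec:singular}

Since $\Psi$ need not be differentiable, we cannot compare the linearisations of the two flows directly. We compare the decay curves $t\mapsto\cH(\rho_t)$ and $t\mapsto F(y_t)$ instead.

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
Let $o:=\Psi(\one)$. For $\rho$ near $\one$ and $y_t=\Psi(\rho_t)$ we have $|\dot y_t|^2=-\ddt F(y_t)=\cI(\rho_t)$. By Lemma~\ref{lem:dissipation},
\begin{equation}\label{eq:growth}
 \dist(\Psi(\rho),o)\leq\int_0^\infty\sqrt{\cI(\rho_t)}\dd t\leq C\|\rho-\one\|\leq C\sqrt{F(\Psi(\rho))}\;.
\end{equation}
Hence $o$ is a minimum of $F$ with positive definite Hessian $Q$. In normal coordinates at $o$ the flow reads
\begin{equation}\label{eq:ode}
 \dot y=-Qy+n(y)\;,
\end{equation}
where $n$ is smooth and $n(y)=O(|y|^2)$. Let $\mu_1,\ldots,\mu_l$ be the distinct eigenvalues of $Q$.

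\emph{Step 1: $\Delta$ is normal on $T$.} Let $v\in T$. By \eqref{eq:growth}, $\eps^{-1}\Psi(\one+\eps v)$ converges to some $w$ along a sequence $\eps\to0$. Along that sequence, \eqref{eq:ode} gives $\eps^{-1}\Psi(\one+\eps P_tv)\to e^{-tQ}w$. Expanding $\cH=F\circ\Psi$ to second order, we obtain
\[
 \|P_tv\|^2=w\cdot Qe^{-2tQ}w=\sum_{j=1}^la_j(v)e^{-2\mu_jt}\qquad(t\geq0)
\]
with coefficients $a_j(v)\geq0$. As the exponentials are linearly independent, each $a_j$ is a quadratic form on $T$, and $a_j(P_tv)=e^{-2\mu_jt}a_j(v)$.

It follows that $\Delta+\mu_j$ induces a skew-adjoint operator on the Euclidean space $T_j:=(T/\ker a_j,a_j)$. The natural map $T\to\bigoplus_jT_j$ is isometric, so it identifies $\Delta|_T$ with the restriction of a normal operator to an invariant subspace. In finite dimensions such a restriction is normal.

\emph{Step 2: an asymptotic expansion.} Let $\cE$ be the algebra spanned by the functions $t^ke^{\mu t}$, with integer $k\geq0$ and \emph{real} $\mu$. We claim that for every trajectory $y$ as above and every $R$, there is $p$ with components in $\cE$ such that $y=p+O(e^{-Rt})$ as $t\to\infty$.

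By \eqref{eq:growth} this holds for $R=\gamma$, with $p=0$. Suppose that it holds for some $R\geq\gamma$. Then $p=O(e^{-\gamma t})$ and $n(y)-n(p)=O(e^{-(R+\gamma)t})$. Choose $R'\in(R+\gamma/2,R+\gamma)$ different from all $\mu_j$. Replacing $n$ by a Taylor polynomial of high order, we get $n(y)=\tilde p+O(e^{-R't})$ with $\tilde p$ having components in $\cE$. In an eigenbasis of $Q$, each component of \eqref{eq:ode} has the form
\[
 \dot y_i+\mu y_i=\tilde p_i+O(e^{-R't})\;.
\]
The homogeneous solutions, and a particular solution for $\tilde p_i$, belong to $\cE$. The remainder admits a particular solution of order $e^{-R't}$: integrate from a finite time if $\mu>R'$, and from infinity if $\mu<R'$. Thus the claim holds for $R'$, and hence for all $R$. By Taylor's formula for $F$,
\begin{equation}\label{eq:expansion}
 \cH(\rho_t)\in\cE+O(e^{-Rt})\qquad\text{for every }R\;.
\end{equation}

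\emph{Step 3: the spectrum of $\Delta$ is real.} Suppose that $\Delta\phi=(-a+i\omega)\phi$, with $\omega\neq0$ and $\phi\neq0$. Then $\phi$ has mean zero and $a>0$. After scaling $\phi$ to be small, $\rho_t=\one+e^{-at}\re(e^{i\omega t}\phi)$ is a trajectory close to $\one$, and
\[
 \cH(\rho_t)=\sum_{k\geq2}\frac{(-1)^k}{k(k-1)}e^{-kat}M_k(\omega t)\;,\qquad
 M_k(s):=\sum_x\pi(x)\big(\re e^{is}\phi(x)\big)^k\;.
\]
If some $M_k$ is non-constant, take the least such $k$. Then \eqref{eq:expansion} gives $M_k(\omega t)\in\cE+o(1)$. This is impossible for a non-constant periodic function, since every element of $\cE$ has a limit in $[-\infty,\infty]$.

All $M_k$ are therefore constant, and so is $\|\re(e^{is}\phi)\|_\infty=\lim_kM_{2k}(s)^{1/2k}$. However, as $\cX$ is finite, the set of $s\in[0,2\pi)$ for which this norm equals $\|\phi\|_\infty$ is finite and non-empty. This contradiction shows that the spectrum is real.

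By Steps 1 and 3, $\Delta$ is self-adjoint on $T$. Since $\Delta\one=0$, we conclude that $K=K^*$.
\end{proof}

\section{The endpoint}\label{sec:endpoint}

\subsection*{A Hilbertian metric}

We encode a density by the times and places at which its trajectory meets the level sets of $\cG$. In these coordinates the entropy becomes an $L^1$-norm plus a quadratic term.

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}(1)]
Let $\lambda=\kappa$, so that $m\geq0$. Extend $\cG$ by $+\infty$ to the boundary of $\PX$. This extension is continuous by Lemma~\ref{lem:dissipation}(3).

\emph{Step 1: hitting times.} Let $\rho\neq\one$. By Lemma~\ref{lem:dissipation}(5), the set of $t\in\R$ with $P_t\rho\in\PXs$ is an interval $(t_0,\infty)$ with $-\infty<t_0\leq0$. On this interval $m(\rho_t)$ is real analytic, and it tends to infinity at $t_0$. Its zeros are therefore isolated. Since $\ddt\cG(\rho_t)=-m(\rho_t)$, the function $\cG(\rho_t)$ decreases strictly to $0$.

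For $p>0$ and $\rho\in\PX$ set
\[
 \tau_p(\rho):=\min\{t\geq0:\cG(\rho_t)\leq p\}\;.
\]
For $t>0$, the inequalities $\tau_p(\rho)>t$ and $\tau_p(\rho)<t$ are equivalent to $\cG(\rho_t)>p$ and $\cG(\rho_t)<p$, respectively. Hence $\tau_p(\rho)$ is continuous in $(p,\rho)$. Moreover, for every increasing $C^1$ function $f$ with $f(0)=0$,
\begin{equation}\label{eq:layer}
 \int_0^\infty f(\tau_p(\rho))\dd p=\int_0^\infty f'(t)\,\cG(\rho_t)\dd t\;.
\end{equation}

\emph{Step 2: the embedding.} By \eqref{eq:derivatives}, the limit $\cH_\infty(\rho):=\lim_{t\to\infty}e^{2\kappa t}\cH(\rho_t)$ exists. It vanishes if $\kappa\leq0$. Since $3\gamma>2\kappa$, it equals $\lim_t\frac12e^{2\kappa t}\|P_t(\rho-\one)\|^2$. It is thus a quadratic form in $\rho-\one$, and in particular continuous. Put $z:=(2\cH_\infty/\kappa)^{1/2}$ if $\kappa>0$, and $z:=0$ otherwise. In both cases $z(\rho_t)=e^{-\kappa t}z(\rho)$.

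Let $u(t):=\int_0^te^{\kappa s}\dd s$ and $\HH:=L^2((0,\infty);L^2(\pi))\oplus\R$. We define
\[
 \Phi_p(\rho):=u(\tau_p(\rho))\sqrt{P_{\tau_p(\rho)}\rho}\;,\qquad
 \Phi(\rho):=\big((\Phi_p(\rho))_{p>0},\,z(\rho)\big)\;.
\]
Note that $\|\Phi_p(\rho)\|=u(\tau_p(\rho))$. We have $(u^2)'(t)=2e^{2\kappa t}\int_0^te^{-\kappa s}\dd s$. Hence \eqref{eq:layer}, \eqref{eq:derivatives} and Tonelli's theorem give
\[
 \int_0^\infty\|\Phi_p(\rho)\|^2\dd p=2\int_0^\infty e^{-\kappa s}\big(e^{2\kappa s}\cH(\rho_s)-\cH_\infty(\rho)\big)\dd s\;,
\]
that is,
\begin{equation}\label{eq:norm}
 \|\Phi(\rho)\|_\HH^2=2\int_0^\infty e^{\kappa s}\cH(\rho_s)\dd s\;.
\end{equation}
Since $\cH(\rho_s)\leq Ce^{-2\gamma s}$, this expression is finite and continuous in $\rho$. Applying \eqref{eq:layer} to $f=u+\frac\kappa2u^2$, whose derivative is $e^{2\kappa t}$, we similarly find
\begin{equation}\label{eq:H-Phi}
 \cH(\rho)=\int_0^\infty\|\Phi_p(\rho)\|\dd p+\frac\kappa2\|\Phi(\rho)\|_\HH^2\;.
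\end{equation}

In an $L^2$-space, pointwise convergence together with convergence of norms implies strong convergence. Hence $\Phi$ is continuous by \eqref{eq:norm}. It is also injective. Indeed, if $\Phi(\rho)=\Phi(\sigma)$ and $\rho\neq\one$, then for some $p$ we have $\tau_p(\rho)=\tau_p(\sigma)=:\tau>0$ and $P_\tau\rho=P_\tau\sigma$, whence $\rho=\sigma$. By compactness, $\Phi$ is an embedding.

\emph{Step 3: the variational inequality.} Fix $p$, and write $\tau=\tau_p(\rho)$, $\xi_t=\Phi_p(\rho_t)$ and $\zeta=\Phi_p(\sigma)$. Since $\tau_p(\rho_t)=(\tau-t)_+$, we have $\xi_t=u((\tau-t)_+)\sqrt{P_\tau\rho}$. As $u'=1+\kappa u$, the vector $-\dot\xi_t-\kappa\xi_t$ equals $\xi_t/\|\xi_t\|$ for $t<\tau$. For $t>\tau$ both this vector and $\xi_t$ vanish. In either case it is a subgradient of the norm at $\xi_t$, so that
\[
 \frac12\ddt\|\xi_t-\zeta\|^2+\frac\kappa2\|\xi_t-\zeta\|^2
 \leq\|\zeta\|-\|\xi_t\|+\frac\kappa2\big(\|\zeta\|^2-\|\xi_t\|^2\big)\;.
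\]
The component $z$ satisfies the same relation, with equality and without the terms $\|\zeta\|-\|\xi_t\|$. We integrate over a time interval and then over $p$; Fubini's theorem applies because $\|\xi_t\|\leq\|\xi_0\|$. By \eqref{eq:H-Phi}, the result is the time integral of \eqref{eq:EVI} with $\lambda=\kappa$. All its terms are continuous in time, so \eqref{eq:EVI} follows.
\end{proof}

\subsection*{Obstructions}

The remaining assertions follow from a lower bound that holds for every metric satisfying the variational inequality.

\begin{lemma}\label{lem:lower}
Suppose that $\cM$ satisfies $\EVI_\lambda$. For $\rho\in\PXs$, $v\in T$ and $\eta\in C_c^\infty((0,\infty))$,
\[
 \liminf_{\eps\downarrow0}\frac{\cM(\rho+\eps v,\rho)^2}{\eps^2}
 \geq\int_0^\infty e^{2\lambda t}\big(2\eta(t)\,\rd\cG_{\rho_t}(v_t)-\eta(t)^2m(\rho_t)\big)\dd t\;.
\]
\end{lemma}

\begin{proof}
Put $\sigma_s:=P_s(\rho+\eps v)$ and consider the continuous functions
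\[
 f(s,t):=\tfrac12e^{\lambda(s+t)}\cM(\sigma_s,\rho_t)^2\;,\qquad
 h(s,t):=e^{\lambda(s+t)}\big(\cH(\sigma_s)-\cH(\rho_t)\big)\;.
\]
By \eqref{eq:EVI}, $\partial_s^+f\leq-h$ and $\partial_t^+f\leq h$. These inequalities can be integrated along increasing staircase paths. For small $\eps$ the function $s(t):=t+\eps\eta(t)$ is increasing. Approximating its graph by staircases and using $f\geq0$, we get
\[
 f(0,0)\geq\eps\int_0^\infty h(s(t),t)\,\eta'(t)\dd t\;.
\]
On the support of $\eta$,
\[
 h(s(t),t)=\eps e^{2\lambda t}\big(\rd\cH_{\rho_t}(v_t)-\eta(t)\cI(\rho_t)\big)+O(\eps^2)\;.
\]
The claim follows by integrating by parts with the help of \eqref{eq:derivatives} and \eqref{eq:dH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}(2) and (3)]
Taking $v=0$ in Lemma~\ref{lem:lower} shows that $m\geq0$, that is, $\lambda\leq\kappa$. This proves (2).

For (3), let $\lambda=\kappa\leq0$, and suppose that a locally Lipschitz metric satisfies $\EVI_\kappa$. The function $\cG=\cI+2|\kappa|\cH$ is convex and vanishes at $\one$. Therefore
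\begin{equation}\label{eq:radial}
 \rd\cG_\rho(\rho-\one)\geq\cG(\rho)\geq c\|\rho-\one\|^2\;.
\end{equation}
We claim that there are smooth functions $\alpha>0$ and $\beta\geq0$ on $(0,\infty)$, with $\beta(\tau)=0$ for some $\tau>0$, such that
\begin{equation}\label{eq:bounded}
 \sup_{\eta\in C_c^\infty((0,\infty))}\int_0^\infty(2\eta\alpha-\eta^2\beta)\dd t<\infty\;.
\end{equation}
By Lemma~\ref{lem:dissipation}(3), a minimising sequence for $\kappa$ has a limit point $\bar\rho\in\PXs$.

If $\bar\rho\neq\one$, then $m(\bar\rho)=0$. Choose $\tau>0$ with $\rho:=P_{-\tau}\bar\rho\in\PXs$, and apply Lemma~\ref{lem:lower} with $v=\rho-\one$. Since $v_t=\rho_t-\one$, the claim follows from \eqref{eq:radial}.

If $\bar\rho=\one$, let $\cG_2$ and $m_2$ be the quadratic Taylor polynomials of $\cG$ and $m$ at $\one$. Then $\cG_2$ is positive definite, $m_2\geq0$, and $m_2(w)=0$ for some $w\in T\setminus\{0\}$. Put $v:=P_{-1}w$, and apply Lemma~\ref{lem:lower} at $\rho=\one+\delta v$ with the test function $\eta/\delta$. The left-hand side is bounded uniformly for small $\delta$. Letting $\delta\to0$ gives \eqref{eq:bounded} with $\alpha(t)=2e^{2\kappa t}\cG_2(v_t)$, $\beta(t)=e^{2\kappa t}m_2(v_t)$ and $\tau=1$.

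Finally, take $\eta(t)=\delta^{-3/2}\chi((t-\tau)/\delta)$, where $\chi\geq0$ is a non-zero smooth bump function. Since $\beta(t)=O((t-\tau)^2)$, the integral of $\eta^2\beta$ stays bounded as $\delta\to0$. The integral of $\eta\alpha$ is of order $\delta^{-1/2}$. This contradicts \eqref{eq:bounded}.
\end{proof}

\end{document}
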